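\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\veps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{The thermodynamic limit for the classical microcanonical ensemble without kinetic energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
For classical $N$-body systems at fixed density whose Hamiltonian has no kinetic term, it is shown
that Boltzmann's entropy $S_N(E)=\ln\int\delta(E-H)$ is twice differentiable for large $N$, with
$|S_N'|\le C$ and $S_N''\ge -C/N$ wherever $S_N/N$ is bounded below. The pair interaction is singular
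at the origin and may be unstable and of Coulomb range. The essential hypothesis is that its Hessian
vanishes nowhere. Whenever the regularized entropy has a concave, strictly increasing thermodynamic
limit, it follows that the entropy and the temperature of the exact energy surface converge, and that
bounded subsystems obey the Boltzmann--Gibbs law. This holds at every energy, phase transitions
included. It applies to the Lennard-Jones system at all densities and all energies above the ground
state, and to Onsager's neutral point vortex gas at all extensive energies. For the thermodynamic
limit this solves a problem posed by Kiessling. No cluster expansion or decay of correlations is used.
\end{abstract}

\section{Introduction}

An isolated system lives on one energy surface, and Boltzmann's ergodic ensemble $\delta(E-H)$
describes it there. The general theorems of equilibrium statistical mechanics concern thickened
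versions of this measure. This is so for the existence of the entropy \cite{Rue69,Lan73} and for the
large deviation approach to the equivalence of ensembles \cite{DSZ91,Geo95}. Khinchin's method
\cite{Khi49} reaches sharp constraints through local limit theorems, but for interacting systems these
rest on weak correlations or on a central limit theorem \cite{MiHa70,DoTi77}. Aizenman, Goldstein and
Lebowitz \cite{AGL78} work with infinite systems, and show that states in conditional equilibrium are
mixtures of Gibbs states.

Kiessling removed the thickening for the entropy in the thermodynamic limit \cite{Kie09a}, and for the
entropy and the correlation functions in the Vlasov limit \cite{Kie09b}. Both papers integrate over
the momenta, which turns Dirac's measure into a continuous function of the positions. In
\cite[\S7.8]{Kie09b} he asked for a treatment of Hamiltonians without momenta, such as that of
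Onsager's point vortices \cite{Ons49}, and he named the thermodynamic limit as one of the open cases.
In that limit Fr\"ohlich and Ruelle \cite{FrRu82} had treated the regularized vortex ensemble. The
exact one had been analyzed near the energy of maximal entropy \cite{ONR91}, which is not extensive.

We solve this problem for the thermodynamic limit, for a class of interactions which contains the
Lennard-Jones, Yukawa, Coulomb and vortex interactions. Besides the entropy we obtain its derivative,
which is Boltzmann's inverse temperature, and the statistics of subsystems. All three come from one
inequality at finite $N$.

Section 2 defines the ensemble, and section 3 explains the idea and its antecedents. The theorems are
stated in section 4 and proved in section 5, with two auxiliary results deferred to appendices.
Section 6 draws further consequences, and section 7 lists what remains open.

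\section{The ergodic ensemble at finite $N$}

Let $\Lambda\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain. Put $L=N^{1/d}$ and
$\Lambda_N=L\Lambda$, so that $N$ particles in $\Lambda_N$ have density $1/|\Lambda|$. We allow hard
cores of a fixed diameter $h\ge0$. The phase space and the Hamiltonian are
\begin{gather}
\Gamma_N=\{x\in\Lambda_N^N:\ |x_i-x_j|>h\ \text{for}\ i\ne j\},\notag\\
H(x)=\sum_{i<j}q_iq_jW_N(x_i,x_j)+\sum_iU_{N,i}(x_i).\label{ham}
\end{gather}
The charges (or circulations) satisfy $1\le|q_i|\le C$. For a simple fluid they all equal $1$.

Let $\lambda$ be Lebesgue measure on $\Gamma_N$ divided by $|\Lambda_N|^N$. For a bounded function $f$
let $\omega_f$ be the density of the image of $f\lambda$ under $H$. We take its continuous version
whenever there is one. Formally $\omega_f(E)=\int f\,\delta(E-H)\,\dd\lambda$. The structure function
$\Omega_N$ and Boltzmann's entropy $S_N$ are
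\[
\Omega_N=\omega_1,\qquad S_N=\ln\Omega_N .
\]
Thus entropy is measured relative to the ideal gas. The ergodic ensemble is obtained by removing the
regularization at fixed $N$:
\begin{equation}\label{ergode}
\mu_{N,E}=\lim_{\eta\downarrow0}\lambda\bigl(\,\cdot\,\big|\,|H-E|<\eta\bigr),
\end{equation}
weakly on the closure of $\Gamma_N$. Near regular points of $H$ this is a multiple of surface measure
divided by $|\nabla H|$. Since $H$ has singularities and critical points, the existence of these
objects at every energy is part of what we must prove.

\section{Heuristics: a substitute for the momenta}

If a kinetic energy is added to $H$, the structure function becomes a multiple of
$\int(E-H)_+^{dN/2-1}\dd\lambda$. Where $E-H$ is of order $N$, the logarithm of the integrand has
second derivative at least $-C/N$ in $E$. By H\"older's inequality such a bound survives integration.
It forbids narrow spikes of the entropy, and it lets one differentiate the limit of $S_N/N$. We want
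the same bound without momenta.

Suppose that $Y$ is a vector field with $YH=1$, and put $B=\dv Y$. Integration by parts suggests
\begin{equation}\label{rugh}
S_N'=\av{B},\qquad S_N''=\av{B^2}-\av{B}^2+\av{YB},
\end{equation}
with averages over the energy surface. The first formula is Rugh's \cite{Rug97}; general $Y$ appear in
\cite{JAE00}. Formulas of this kind were used in \cite{FPS07} on energy intervals free of critical
values. If $Y$ spreads one unit of energy evenly over order $N$ particles, one expects $B=O(1)$ and
$YB=O(1/N)$, which is the desired bound.

No such field exists near the critical points of $H$, and their location is unknown. We therefore have
to show that configurations in which nearly all forces are small carry a negligible part of
\emph{each} energy surface. The force on a particle depends on the whole system. Its derivative with
respect to a second particle, however, depends on these two particles only. We use this fact twice.
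Sixteen well chosen pairs make $\Omega_N$ smooth, through H\"ormander's estimate for oscillatory
integrals \cite{Hor73}. (A related decoupling is familiar from $U$-statistics \cite{Got79}.) Order $N$
well separated pairs show that small forces occupy a superexponentially small volume. Here we freeze
all other variables, as in \cite{DoTi77}. Interpolation between the two facts gives smallness on each
energy surface.

\section{The thermodynamic limit on the energy surface}

We write $W_N(x,y)=V(x-y)+w_N(x,y)$. Here $V$ is even and smooth on $\R^d\setminus\{0\}$, $w_N$ is
symmetric and smooth on $\Lambda_N^2$, and $U_{N,i}$ is smooth on $\Lambda_N$. The absolute value of a
tensor is that of its largest entry. The following hypotheses are to hold with constants independent
of $N$ and with some $\sigma>0$.

\begin{itemize}
\item[(H1)] \emph{Decay:} $|\nabla^jV(x)|\le C_j|x|^{2-d-j}$ for $|x|\ge1$ and $j\ge1$.
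\item[(H2)] \emph{Slowly varying walls and fields:} for $j\ge2$ and $r>0$,
\[
N|\nabla^jw_N(x,y)|+|\nabla^jU_{N,i}(x)|\le C_{j,r}\quad\text{if }\dist(x,\partial\Lambda_N)\ge rL .
\]
\item[(H3)] \emph{Power law core:} for $j\ge2$, $|\nabla^jW_N(x,y)|$ is at most
$C_j|x-y|^{2-\sigma-j}$ if $|x-y|\le1$, and at most $C_j|x-y|^{-d}$ otherwise.
\item[(H4)] \emph{Nondegeneracy:} for each $R$ there is a $c_R>0$ with
\[
|\nabla_x\nabla_yW_N(x,y)|\ge c_R|x-y|^{-\sigma}\quad\text{if }0<|x-y|\le R .
\]
\end{itemize}

Hypothesis (H1) says that the force decays at least as fast as Coulomb's. Hypothesis (H2) accommodates
image charges and the uniform background of a Coulomb plasma. If $w_N=0$, then (H3) and (H4) ask that
$\nabla^2V$ blow up like a power at the origin and be nowhere the zero matrix. For $V(x)=v(|x|)$ the
latter means only that $v'$ and $v''$ have no common zero. So the Lennard-Jones, Morse and Yukawa
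potentials are covered, as are $\pm|x|^{-a}$ for $a\ge d-2$, $a>0$, and $\pm\ln|x|$ in the plane.
Neither stability nor neutrality is assumed. Some nondegeneracy is needed: for a dilute gas with
interaction of finite range, the distribution of $H$ has an atom at $0$.

\begin{theorem}\label{T1}
Assume (H1)--(H4).

(a) For all large $N$ we have $\Omega_N\in C^2(\R)$, and the limit \eqref{ergode} exists at every $E$
with $\Omega_N(E)>0$.

(b) For every $M>0$ there are $C_M$ and $N_M$ such that, for $N\ge N_M$ and every $E$ with
$S_N(E)\ge-MN$,
\[
|S_N'(E)|\le C_M,\qquad -\frac{C_M}{N}\le S_N''(E)\le C_M .
\]
\end{theorem}

To pass to the limit we add the conclusion of the classical, regularized theory. Here $N$ may run
through any infinite set of integers.

\begin{itemize}
\item[(H5)] \emph{Regularized limit:} for $\veps$ in an open interval $I$ the limit
\[
s(\veps)=\lim_{N\to\infty}N^{-1}\ln\lambda\{H\le N\veps\}
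\]
exists, and $s$ is finite, concave and strictly increasing on $I$.
\end{itemize}

\begin{theorem}\label{T2}
Assume (H1)--(H5). Then $s$ is differentiable, and $\beta=s'$ is positive and locally Lipschitz on
$I$. Whenever $E_N/N\to\veps\in I$,
\[
N^{-1}S_N(E_N)\to s(\veps),\qquad S_N'(E_N)\to\beta(\veps),\qquad S_N''(E_N)\to0 .
\]
In particular $\Omega_N(E_N+u)/\Omega_N(E_N)\to e^{\beta(\veps)u}$, locally uniformly in $u\in\R$.
\end{theorem}

The next theorem says that the system is a heat bath for its own parts. We state it as a detailed
balance relation, which makes sense for long range forces too. Let $D\subset D'$ be concentric balls
of fixed radii, with $D\subset\Lambda_N$. Given $x$, form $x'$ by moving the particles in $D$ to
independent uniform positions in $D$, and let $\Ex'$ denote the average over these positions. Put
$\Delta=H(x')-H(x)$. Integrands containing $\Delta$ are set to zero unless $x,x'\in\Gamma_N$.

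\begin{theorem}\label{T3}
Assume (H1)--(H5), let $E_N/N\to\veps\in I$, and fix $n$ and $\phi\in C_c^\infty(\R)$. Let $f(x,x')$
be a measurable function of the particles in $D'$, with $|f|\le1$, which vanishes if $D$ contains more
than $n$ particles. Then
\[
\int\Ex'\Bigl[f(x,x')\phi(\Delta)-f(x',x)\phi(-\Delta)e^{-\beta(\veps)\Delta}\Bigr]\dd\mu_{N,E_N}
\longrightarrow0,
\]
uniformly in $f$ and in the center of $D$.
\end{theorem}

Finally we verify all hypotheses for the two basic examples. A point process is a \emph{canonical
Gibbs state} at inverse temperature $\beta$ if the following holds for every ball $D$. Given the
configuration outside $D$ and the number of points inside, these points have density proportional to
$e^{-\beta H_D}$, where $H_D$ is the energy of all pairs which meet $D$.

\begin{theorem}\label{T4}
(a) \emph{Lennard-Jones system.} Let $d\in\{2,3\}$, $h=0$ and
\[
H=\sum_{i<j}\bigl(|x_i-x_j|^{-12}-|x_i-x_j|^{-6}\bigr).
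\]
At every density, Theorems \ref{T1}--\ref{T3} apply with $I=(\veps_g,\infty)$, where $\veps_g$ is the
limiting ground state energy per particle. If $E_N/N\to\veps\in I$, the laws under $\mu_{N,E_N}$ of
the configuration seen from a uniform random point of $\Lambda_N$ are tight. Every limit point is a
stationary canonical Gibbs state at inverse temperature $\beta(\veps)$.

(b) \emph{Neutral point vortex gas.} Let $\Lambda\subset\R^2$ be smooth and simply connected, of area
$1$, and let $h=0$. Let $N/2$ of the $q_i$ equal $1$ and $N/2$ equal $-1$. Let $H$ be Kirchhoff's
Hamiltonian: $V=-\ln|x|$, $W_N$ is the Dirichlet Green function of $\Lambda_N$, and
$U_{N,i}(x)=\frac12w_N(x,x)$. Then Theorems \ref{T1}--\ref{T3} apply with $I=\R$. The function $s$ does
not depend on $\Lambda$, and $0<\beta(\veps)\le2$ for all $\veps$.
\end{theorem}

So Onsager's temperature $1/S_N'$ has a finite positive limit at every extensive energy. This is the
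form, for the exact ensemble, of the absence of negative temperatures found in \cite{FrRu82}.

\section{Proofs}

Throughout, $N$ is large, and the positive constants $c,C$ do not depend on $N$. For matrices,
$\|\cdot\|$ is the operator norm. A \emph{$\delta$-cell} is a product of $N$ cubes of the grid
$\delta\mathbb{Z}^d$.

\subsection{Proof of Theorem \ref{T1}(a)}

Call particle $i$ \emph{$r$-free} if $\dist(x_i,\partial\Lambda_N)>rL$ and $|x_i-x_j|>h+r$ for all
$j\ne i$. Let $\Gamma_N(r)$ be the set of $x\in\Gamma_N$ with at least $N/2$ such particles.

\begin{lemma}\label{free}
$\lambda(\Gamma_N\setminus\Gamma_N(r))\le(Cr)^{cN}$ for $0<r\le1$, with $c,C$ independent of $r$.
\end{lemma}

\begin{proof}
Place the particles one after another, independently and uniformly. Call $i$ obstructed if
$\dist(x_i,\partial\Lambda_N)\le rL$, or if $h<|x_i-x_j|\le h+r$ for some $j<i$. Given the earlier
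particles, this has probability at most $Cr$. On $\Gamma_N$ the unobstructed particles are more than
$h+r$ apart. One that is not $r$-free lies within $h+r$ of an obstructed particle, and each obstructed
particle has at most $3^d$ such neighbors. So on $\Gamma_N\setminus\Gamma_N(r)$ at least $cN$
particles are obstructed. A union bound over their labels, at most $2^N$ choices, finishes the proof.
\end{proof}

Fix $R\ge1$, depending only on $\Lambda$, such that $\Lambda_N$ is covered by at most $N/4$ cubes of
diameter $R$. Pairing off points within each cube, we find:
\begin{equation}\label{pairs}
\text{any $N/2$ points of $\Lambda_N$ contain $N/8$ disjoint pairs of diameter $\le R$.}
\end{equation}
For a pair $(y,z)$ of diameter at most $R$, (H4) provides a Cartesian coordinate $\xi$ of $y$ and a
coordinate $\zeta$ of $z$ with $|\partial_\xi\partial_\zeta W_N|\ge c_R|y-z|^{-\sigma}$. We call these
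the \emph{active coordinates} of the pair.

\begin{lemma}\label{select}
Any $N/2$ distinct points of $\Lambda_N$ contain $k=16$ disjoint pairs $(y_a,z_a)$ of diameter at most
$R$ such that the matrix $A_{ab}=\partial_{\xi_a}\partial_{\zeta_b}W_N(y_a,z_b)$ satisfies
$\|A^{-1}\|\le C$.
\end{lemma}

\begin{proof}
Suppose that $k$ of the pairs in \eqref{pairs} are at mutual distance at least $\ell$. Then
$|A_{aa}|\ge c_RR^{-\sigma}$ and $|A_{ab}|\le C\ell^{-d}$ for $a\neq b$. This suffices if $\ell$ is a
large constant.

Otherwise all these pairs lie in $k$ balls of radius $\ell+2R$. Then some set $P_1$ of at least $cN$ of
the points has diameter at most $1$. Let $0<\theta\le1/3$. By the pigeonhole principle there are sets
$P_1\supset P_2\supset\dots\supset P_{2k+1}$, with diameters $\rho_l$, such that
$\rho_{l+1}\le\theta\rho_l$ and $\#P_{l+1}\ge c\theta^d\#P_l$. For large $N$ all $\rho_l$ are positive.
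Of two points realizing the diameter of $P_l$, one has distance at least $\rho_l/3$ from $P_{l+1}$.
Call it $p_l$. Then $\rho_l/3\le|p_l-p_{l'}|\le\rho_l$ for $l<l'$.

Take $y_a=p_{2a-1}$ and $z_a=p_{2a}$, and multiply row $a$ of $A$ by $\rho_{2a-1}^\sigma\le1$. By (H3)
and (H4), the entries on and above the diagonal are now at most $C$ in modulus, those on the diagonal
are at least $c$, and those below it are at most $C\theta^\sigma$. These constants do not depend on
$\theta$. The triangular part has a bounded inverse, and for small $\theta$ so has the whole matrix.
\end{proof}

\begin{proposition}\label{fourier}
For all $t\in\R$ and all measurable functions $f_i$ with $|f_i|\le1$,
\[
\Bigl|\int e^{itH}\prod_if_i(x_i)\,\dd\lambda\Bigr|\le C(1+|t|)^{-4}.
\]
\end{proposition}

\begin{proof}
We may assume that $|t|$ exceeds a large constant. Put $\delta=|t|^{-1/4}$ and
$r=\delta^{1/(\sigma+2)}$. By Lemma \ref{free}, the $\delta$-cells which miss $\Gamma_N(r)$ contribute
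at most $(Cr)^{cN}\le|t|^{-4}$.

In any other cell pick $x^0\in\Gamma_N(r)$, and apply Lemma \ref{select} to its $r$-free particles.
Freeze all coordinates except the active ones, $\xi,\zeta\in\R^k$. Displacements of size $O(\delta)$
leave the selected particles $r/2$-free. So the condition $x\in\Gamma_N$ does not involve $\xi$ or
$\zeta$. Up to a function of $\xi$ and a function of $\zeta$, $H$ equals the interaction
$\Phi(\xi,\zeta)$ of the $y_a$ with the $z_b$. Put
\[
\Psi(u,v)=\delta^{-2}\Phi(\xi^0+\delta u,\zeta^0+\delta v),\qquad u,v\in[-2,2]^k,\qquad\tau=t\delta^2.
\]
By (H3), the derivatives of $\Psi$ of order $j\ge3$ are $O(\delta^{j-2}r^{2-\sigma-j})=O(r)$. Likewise
$\nabla_u\nabla_v\Psi$ differs by $O(r)$ from $A$, with rows and columns multiplied by the charges.
Hence
\[
|\nabla_v\Psi(u,v)-\nabla_v\Psi(u',v)|\ge c|u-u'|,
\]
while the $v$-derivatives of $\Psi(u,v)-\Psi(u',v)$ of order $\ge2$ are $O(|u-u'|)$.

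The average of our integrand over $\xi,\zeta$ has the form
$J=\iint e^{i\tau\Psi}a(u)b(v)\,\dd u\,\dd v$, where $|a|,|b|\le1$ and both are supported in
$[-1,1]^k$. Let $\chi\in C_c^\infty((-2,2)^k)$ be nonnegative and equal to $1$ on $[-1,1]^k$. The
Cauchy--Schwarz inequality in $v$ and $k+1$ integrations by parts give
\begin{align*}
|J|^2&\le C\iint_{[-1,1]^{2k}}\Bigl|\int e^{i\tau(\Psi(u,v)-\Psi(u',v))}\chi(v)\,\dd v\Bigr|\,\dd u\,\dd u'\\
&\le C\iint_{[-1,1]^{2k}}\frac{\dd u\,\dd u'}{(1+|\tau||u-u'|)^{k+1}}\le C|\tau|^{-k}=C|t|^{-8}.
\end{align*}
Now integrate over the frozen coordinates and sum over the cells.
\end{proof}

By Fourier inversion $\Omega_N$ is bounded and of class $C^2$, and $\omega_f$ is continuous if $f$ is a
finite sum of products $\prod f_i(x_i)$. Since $|\omega_f|\le\Omega_N\sup|f|$, uniform approximation
shows that $\omega_f$ is continuous for every continuous $f$ on $\overline{\Gamma}_N$. So
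\eqref{ergode} exists, with $\mu_{N,E}(f)=\omega_f(E)/\Omega_N(E)$. \qed

\subsection{Proof of Theorem \ref{T1}(b)}

For Coulomb forces $\nabla^2V$ is not integrable at infinity. The following discrete form of the
Calder\'on--Zygmund theorem, proved in Appendix A, replaces integrability.

\begin{lemma}\label{CZ}
Let $K$ be a second order partial derivative of $V$.

(a) If the sets $\{y_a,z_a\}$ are at mutual distance at least $\ell\ge1$, then the matrix with entries
$K(y_a-z_b)$ for $a\ne b$ and zero diagonal has norm at most $C\ell^{-d}$.

(b) Let the $y_a$ be at mutual distance at least $r$, and let $x_1,\dots,x_N$ be arbitrary. Then for
each $T>0$, all but $C_rN/T$ indices $a$ satisfy
\[
\Bigl|\sum_{j:\,|x_j-y_a|\ge r}q_jK(y_a-x_j)\Bigr|+\sum_j(1+|y_a-x_j|)^{-d-1}\le T .
\]
\end{lemma}

We can now choose the variables which will play the part of the momenta.

\begin{proposition}\label{thermo}
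For each $r\in(0,1]$ there are $\delta,c,C,C_j>0$ with the following property. Let $Q$ be a
$\delta$-cell which meets $\Gamma_N(r)$. Then there are $m\ge cN$ coordinates $\xi_1,\dots,\xi_m$,
belonging to distinct particles which are $r/2$-free throughout $Q$, such that:

(i) On $Q\cap\Gamma_N$ we have $\|\nabla_\xi^2H\|\le C$, and for $j\ge3$ the absolute values of the
entries of $\nabla_\xi^jH$ sum to at most $C_jN$.

(ii) With $F_a=\partial H/\partial\xi_a$, for every set $P$ of indices and every $\eta>0$,
\[
\lambda\{x\in Q\cap\Gamma_N:\ |F_a|\le\eta\ \text{for all}\ a\in P\}\le(C\eta)^{\#P}\lambda(Q\cap\Gamma_N).
\]
\end{proposition}

\begin{proof}
Pick $x^0\in Q\cap\Gamma_N(r)$ and apply \eqref{pairs} to its $r$-free particles. These are
$r$-separated. So for any $\ell\ge1$ a greedy choice leaves $m\ge c_{r,\ell}N$ pairs at mutual distance
at least $\ell+1$. Comparing volumes, $m\le CN\ell^{-d}$. Let $\xi_a,\zeta_a$ be the active coordinates
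of these pairs. If $\delta\sqrt d\le r/4$, then throughout $Q$ the selected particles are $r/2$-free
and the pairs are at mutual distance at least $\ell$. In particular $\xi$ and $\zeta$ range over full
cubes when the other coordinates are frozen.

Put $c_0=c_RR^{-\sigma}/2$. At $x^0$ we have $|\partial F_a/\partial\zeta_a|\ge2c_0$. By (H3), for
small $\delta$ this derivative keeps its sign and has modulus at least $c_0$ on $Q$. By Lemma
\ref{CZ}(a) and (H2), the off-diagonal part of $\partial F/\partial\zeta$ has norm at most
$C\ell^{-d}+C_rm/N$. (Apply the lemma to each of the $d^2$ blocks determined by the coordinate
directions.) Fix $\ell$ so that this is at most $c_0/2$. After changing the signs of some $F_a$, we
have $v\cdot(\partial F/\partial\zeta)v\ge c_0|v|^2/2$ for all $v$, and the same holds for principal
submatrices. So, with all other coordinates frozen, the map $(\zeta_a)_{a\in P}\mapsto(F_a)_{a\in P}$ is
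injective on its cube, with Jacobian at least $(c_0/2)^{\#P}$. This gives (ii) with $C=4/(c_0\delta)$.

The off-diagonal part of $\nabla_\xi^2H$ is bounded by (H2) and Lemma \ref{CZ}(a) with $z_a=y_a$. If
$\xi_a$ belongs to particle $i$, the diagonal entry is $q_i\sum_{j\ne i}q_jK(x_i-x_j)+O(1)$, where $K$
is a second derivative of $V$. By (H1) this sum differs from its value at $x^0$ by at most
$C_r\sum_j(1+|x_i^0-x_j^0|)^{-d-1}$. Apply Lemma \ref{CZ}(b) at $x^0$ with a large constant $T$. After
discarding at most half of the pairs, the diagonal entries are bounded on all of $Q\cap\Gamma_N$.

Finally, the derivatives of a given order $\ge3$ of the interaction of a selected particle $i$ with
any particle $j$ are $O((1+|x_i-x_j|)^{-d-1}+1/N)$. For each $j$ the sum over the selected $i$ is
bounded. The one-body terms contribute $O(N)$. This proves (i).
\end{proof}

\emph{The vector field.} Fix $M$ and put $M'=4(M+2)$. From now on constants may depend on $M$. By Lemma
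\ref{free} we can fix $r$ with $\lambda(\Gamma_N\setminus\Gamma_N(r))\le e^{-M'N}$. On each
$\delta$-cell which meets $\Gamma_N(r)$, put $\varphi_a=\sin^2(\pi\xi_a/\delta)$ and
\[
X=\sum_a\varphi_a\frac{F_a}{1+F_a^2}\frac{\partial}{\partial\xi_a},\qquad
G=XH=\sum_a\varphi_a\frac{F_a^2}{1+F_a^2}.
\]
On the remaining cells put $G=0$. Note that $X$ is tangent to the faces of the cells.

Let $\eta$ be small. If $G\le m\eta^3/4$, at least $m/2$ terms of $G$ are at most $\eta^3/2$. Then
either $m/4$ indices have $\varphi_a\le\eta$, or $m/4$ indices have $|F_a|\le\eta$. By (ii), this
happens on a fraction at most $2^{m+1}(C\sqrt\eta)^{m/4}$ of $Q\cap\Gamma_N$. Hence there is a
$\kappa>0$ with
\begin{equation}\label{small}
\lambda\{G\le2\kappa N\}\le2e^{-M'N}.
\end{equation}
On $\{G\ge\kappa N\}$ put $Y=X/G$ and $B=\dv Y$. We claim that
\begin{equation}\label{Y}
YH=1,\qquad\max_a|Y_a|\le C/N,\qquad|B|\le C,\qquad|YB|\le C/N .
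\end{equation}
The first two are clear. Denote differentiation along $X$ by a dot, and $\ell^p$ norms by
$|\cdot|_p$. The functions $p(F)=F/(1+F^2)$ and $Fp(F)$ are bounded with all their derivatives, and
$|X|_\infty\le1$. From (i) we get in turn
\begin{align*}
\dot F&=(\nabla_\xi^2H)X,&|\dot F|_2&\le C\sqrt N,\\
\dot X_a&=\varphi_a'X_a\,p(F_a)+\varphi_a\,p'(F_a)\dot F_a,&|\dot X|_2&\le C\sqrt N,\\
\ddot F&=(\nabla_\xi^2H)\dot X+\nabla_\xi^3H(X,X),&|\ddot F|_1&\le CN.
\end{align*}
Therefore $\dot G$ and $\ddot G$ are $O(N)$. By (i) again, so are
$\dv X=\sum_a(\varphi_a'p(F_a)+\varphi_ap'(F_a)\partial_{\xi_a}^2H)$ and its derivative along $X$.
Since $B=(\dv X)/G-\dot G/G^2$ and $YB=\dot B/G$, the claim follows.

\emph{Integration by parts.} Let $f$ be bounded, vanish on $\{G\le\kappa N\}$, and be uniformly
Lipschitz in $\xi$ on each cell. Put $\cD f=Yf+Bf$. For $\psi\in C_c^\infty(\R)$ we have
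$\psi'(H)=Y\psi(H)$, and integration by parts in $\xi$ produces no boundary terms. Hence
$\int\psi'(H)f\,\dd\lambda=-\int\psi(H)\,\cD f\,\dd\lambda$. That is,
\begin{equation}\label{ibp}
\omega_f'=\omega_{\cD f},\qquad\omega_f(E)=\int_{H<E}\cD f\,\dd\lambda .
\end{equation}
Let $g=\chi(G/\kappa N)$, where now $\chi$ is smooth and increases from $0$ on $[0,1]$ to $1$ on
$[2,\infty)$. By (i), each $\xi$-derivative of $g$ or $Y$ of a fixed order is bounded by a power of $N$
on $\{G\ge\kappa N\}$. Four applications of \eqref{ibp} show that the Fourier transform of $\omega_g$
is at most $N^C|t|^{-4}$. By Proposition \ref{fourier} and \eqref{small}, that of
$\omega_{1-g}=\Omega_N-\omega_g$ is at most $\min(2e^{-M'N},N^C|t|^{-4})$. Multiplying by $1+t^2$ and
integrating, we obtain
\begin{equation}\label{bad}
\|\Omega_N-\omega_g\|_{C^2(\R)}\le N^Ce^{-M'N/4}\le e^{-(M+1)N}.
\end{equation}
This is the step from small volume to smallness on every energy surface. The function
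$f=|Yg|+|YYg|$ is supported in $\{G\le2\kappa N\}$, so \eqref{small} and \eqref{ibp} also give
\begin{equation}\label{edge}
\sup\omega_{|Yg|+|YYg|}\le N^Ce^{-M'N}\le e^{-(M+1)N}.
\end{equation}

\emph{Conclusion.} Let $\Omega_N(E)\ge e^{-MN}$, and put $\av{f}_E=\omega_{gf}(E)/\omega_g(E)$. By
\eqref{ibp} and the divergence theorem in $\xi$, this is the integral of $f$ against a probability
measure. Namely, one integrates $gf/|\nabla_\xi H|$ over $\{\xi:H=E\}$, then integrates over the frozen
coordinates, and normalizes. Testing with Lipschitz functions of $x$ and using \eqref{bad}, we see that
this measure is close to $\mu_{N,E}$ in total variation:
\begin{equation}\label{TV}
|\mu_{N,E}(f)-\av{f}_E|\le2e^{-N}\sup|f| .
\end{equation}
Now $\cD g=gB+Yg$ and $\cD^2g=g(B^2+YB)+2B\,Yg+YYg$. So \eqref{ibp}--\eqref{edge} give the rigorous
form of \eqref{rugh}:
\begin{equation}\label{derivs}
\begin{aligned}
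S_N'(E)&=\av{B}_E+O(e^{-N}),\\
S_N''(E)&=\av{B^2}_E-\av{B}_E^2+\av{YB}_E+O(e^{-N}).
\end{aligned}
\end{equation}
The variance is nonnegative, and \eqref{Y} completes the proof. \qed

For later use we record that, if $f$ is smooth in $\xi$ with $f$ and $\nabla_\xi f$ bounded, the same
estimates give
\begin{equation}\label{flow}
\frac{\dd}{\dd E}\av{f}_E=\av{Yf}_E+\av{fB}_E-\av{f}_E\av{B}_E+O(e^{-N}\sup|f|)
\end{equation}
for almost every $E$ with $\Omega_N(E)>e^{-MN}$. On this set $\av{f}_E$ is locally absolutely
continuous.

\subsection{Proof of Theorem \ref{T2}}

Let $J$ be an open interval containing $\veps$, with compact closure in $I$, and take $M>-\inf_Js$. Put
$s_N(\veps')=\max(N^{-1}S_N(N\veps'),-M)$. By Theorem \ref{T1}, $s_N$ is $C_M$-Lipschitz. Since $s$ is
strictly increasing, for $\veps'\in J$ and small $\eta>0$ we have
\[
N^{-1}\ln\int_{N(\veps'-\eta)}^{N\veps'}\Omega_N(E)\,\dd E\to s(\veps')>-M .
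\]
The limit is unchanged if $\Omega_N(E)$ is replaced by $e^{Ns_N(E/N)}$. Hence
$|s_N(\veps')-s(\veps')|\le C_M\eta+o(1)$. So $s_N\to s$ uniformly on $J$, and eventually
$S_N(N\veps')>-MN$ there.

By Theorem \ref{T1}, $s_N(\veps')+C_M\veps'^2/2$ is then convex on $J$, and so is its limit. As $s$ is
also concave, $-C_M\le s''\le0$ in the sense of distributions. Thus $s'$ exists and is Lipschitz on
$J$. It is positive because $s$ is concave and strictly increasing. Derivatives of convex functions
converge locally uniformly when the limit is $C^1$. So $S_N'(N\veps')\to\beta(\veps')$ locally
uniformly, which also gives the ratio limit.

Write $\beta=\beta(\veps)$ and $v_N(E)=\av{(B-\beta)^2}_E\ge0$. By \eqref{derivs} and \eqref{Y},
\[
v_N=S_N''+(S_N'-\beta)^2+O(1/N).
\]
So the integral of $v_N$ over $[E_N-T,E_N+T]$ tends to zero for each $T$. By \eqref{flow} and
\eqref{Y} the $v_N$ are uniformly Lipschitz there. Hence
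\begin{equation}\label{conc}
\sup_{|E-E_N|\le T}\av{(B-\beta)^2}_E\to0,
\end{equation}
and $S_N''(E_N)\to0$. \qed

\subsection{Proof of Theorem \ref{T3}}

Keep $M$ as in section 5.3. In Proposition \ref{thermo}, omit the coordinates of those particles whose
cube comes within distance $h+1$ of $D'$. Their number is bounded. So everything above holds with
constants independent of the center of $D$.

Now $f$ does not depend on $\xi$, and neither does the condition $x'\in\Gamma_N$. If $D$ contains at
most $n$ particles and $\xi_a$ belongs to the particle at $y_a$, then (H3) gives
$|\partial\Delta/\partial\xi_a|\le C\dist(y_a,D)^{-d}$. The $y_a$ are separated, so \eqref{Y} yields
$|Y\Delta|\le CN^{-1}\ln N$.

Choose $\psi\in C_c^\infty(\R)$ with $\int e^{\beta u}\psi(u)\,\dd u=1$, and put
\[
\Theta(x)=\Ex'[f(x,x')\phi(\Delta)],\qquad\Theta_u(x)=\Ex'[f(x',x)\phi(-\Delta)\psi(u+\Delta)].
\]
These functions are bounded, their derivatives along $Y$ tend to zero uniformly, and $\Theta_u=0$ for
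$|u|$ large. Under $\lambda$ and $\Ex'$, the joint distribution of $(x,x')$ on $\Gamma_N^2$ is
symmetric. Therefore
\begin{equation}\label{swap}
\int\Theta(x)\,\psi(H(x)-E_N)\,\dd\lambda=\int\Theta_{H(x)-E_N}(x)\,\dd\lambda .
\end{equation}
Insert the factor $g$ on both sides, at a cost $O(e^{-M'N})$, and disintegrate according to the value
$E_N+u$ of $H$. By Theorem \ref{T2} and \eqref{bad}, $\omega_g(E_N+u)/\Omega_N(E_N)\to e^{\beta u}$. By
\eqref{flow}, \eqref{conc} and \eqref{TV}, we may replace $\av{\cdot}_{E_N+u}$ by $\mu_{N,E_N}$ on
$\Theta$ and $\Theta_u$, with a uniformly small error. After division by $\Omega_N(E_N)$, \eqref{swap}
becomes
\[
\mu_{N,E_N}(\Theta)=\int e^{\beta u}\mu_{N,E_N}(\Theta_u)\,\dd u+o(1).
\]
Since $\int e^{\beta u}\psi(u+\Delta)\,\dd u=e^{-\beta\Delta}$, this is the assertion. \qed

\subsection{Proof of Theorem \ref{T4}}

(a) Hypotheses (H1)--(H4) hold with $\sigma=14$, since the only critical point of $r^{-12}-r^{-6}$ is
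nondegenerate. The potential is stable and tempered. By Ruelle's theorem on the configurational entropy
\cite[\S3.3]{Rue69}, the limit in (H5) exists for $\veps>\veps_g$ and is finite, concave and
nondecreasing. It is strictly increasing if $s<0$ and $\sup s=0$.

For small $r$, all distances exceed $r$ with probability at least $(1-Cr^d)^N$, and then $H\le C_rN$.
So $\sup s=0$. Since $\frac12r^{-12}-r^{-6}$ is stable too \cite[\S3.2]{Rue69},
\begin{equation}\label{LJ}
\sum_{i<j}|x_i-x_j|^{-12}\le2H+CN .
\end{equation}
Thus on $\{H\le N\veps\}$ at most $Cr^{12}N$ particles have a neighbor within distance $r$. Under
$\lambda$ the number of such particles has mean at least $cr^dN$, and it changes by a bounded amount
when one particle is moved. For small $r$ the bounded differences inequality gives $s(\veps)<0$.

Now consider the configuration seen from a uniform point. Its intensity is at most $1/|\Lambda|$, which
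gives tightness. Every limit point is stationary. By \eqref{LJ}, the expected number of pairs of
diameter at most $r$ in a fixed bounded set is $O(r^{12})$, so limit points have no multiple points.
If $D$ contains $n$ particles, those beyond distance $T$ contribute $O(T^{d-6})$ to $\Delta$ in $L^1$,
uniformly in $N$. The rest of $\Delta$ is almost surely continuous for the limit law.

We can therefore average Theorem \ref{T3} over the center of $D$ and pass to the limit, whenever $f$ is
a bounded continuous local function times the indicator of $n$ particles in $D$. The resulting identity
extends to all measurable $f\ge0$, and then to $\phi=1$ by monotone convergence. Let $\nu$ be the
conditional law of the $n$ points in $D$, given the outside. The identity says that
$e^{\beta H_D(y)}\nu(\dd y)\,\dd y'$ is symmetric in $y,y'\in D^n$. Hence $\nu(\dd y)$ is proportional
to $e^{-\beta H_D(y)}\dd y$.

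(b) A conformal map $\Phi$ of $\Lambda$ onto the unit disc extends to a diffeomorphism of the closures.
We have $W_N(x,y)=W(x/L,y/L)$, where
\[
W(z,z')=-\ln|\Phi(z)-\Phi(z')|+\ln\bigl|1-\Phi(z)\overline{\Phi(z')}\bigr| .
\]
Since $|1-a\bar b|\ge|a-b|$ in the disc, $|\nabla^jW|\le C_j|z-z'|^{-j}$ for $j\ge1$. In complex
notation,
\[
\partial_z\partial_{z'}W=-\frac{\Phi'(z)\Phi'(z')}{2(\Phi(z)-\Phi(z'))^2}.
\]
This gives (H3) and (H4) with $\sigma=2$. The function $w=W+\ln|z-z'|$ is smooth on
$\Lambda\times\overline\Lambda$, and $w_N(x,y)=w(x/L,y/L)+\ln L$. As $L^2=N$, this gives (H2).
Hypothesis (H1) is clear. Hypothesis (H5) and the remaining claims follow from Proposition
\ref{vortex} in Appendix B. \qed

\section{Further consequences}

\subsection{Limit theorems for the energy are automatically local}

For Gibbs fields with interactions of finite range, Dobrushin and Tirozzi \cite{DoTi77} deduced the
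local from the integral central limit theorem. Theorem \ref{T1} gives a statement of this type for the
density of the energy, for any limit law and with Coulomb forces allowed.

\begin{corollary}
Assume (H1)--(H4). Let $\beta\in\R$ satisfy $e^{-CN}\le\int e^{-\beta H}\dd\lambda<\infty$, and let
$a_N=O(N)$. Let $p_N$ be the density of $(H-a_N)/\sqrt N$ in the canonical ensemble. Then
$p_N(t)\le C$ for $|t|\le\sqrt N$. If $(H-a_N)/\sqrt N$ converges in distribution, the limit has a
positive continuous density, and $p_N$ converges to it locally uniformly.
\end{corollary}

\begin{proof}
For $|t|\le2\sqrt N$, the inequality $p_N(t)\ge e^{-2N}$ implies $S_N(a_N+t\sqrt N)\ge-MN$ for a fixed
$M$. Put $u_N=\max(\ln p_N,-N)$. By Theorem \ref{T1}, $u_N(t)+Ct^2$ is convex on this interval. With
Jensen's inequality, $u_N(t)\le C+\frac12\int_{t-1}^{t+1}u_N\le C'$. If the laws are tight, no
subsequence of $u_N$ tends to $-\infty$ locally uniformly. By convexity the $u_N$ are then precompact
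for locally uniform convergence, and the limit law identifies every limit point.
\end{proof}

\subsection{Surface and volume temperatures agree}

Gibbs also defined an inverse temperature from the enclosed volume, namely
$\Omega_N(E)/\lambda\{H\le E\}$. In the setting of Theorem \ref{T2} it too converges to
$\beta(\veps)$. Indeed, its reciprocal at $E_N$ is $\int_0^\infty e^{S_N(E_N-u)-S_N(E_N)}\dd u$. For
small $\eta$, the part $u>\eta N$ is exponentially small by (H5). On the rest, the integrand is at
most $e^{-\beta u/2}$ and tends to $e^{-\beta u}$.

\section{Open problems}

\emph{Finite range.} Hypothesis (H4) excludes compactly supported potentials, and Theorem \ref{T1} is
false for them as stated. We expect Theorems \ref{T2} and \ref{T3} to survive at energies which force a
positive fraction of the particles to interact.

\emph{Specific heat.} We have shown that $NS_N''$ is bounded below, and by Theorem \ref{T2} it
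converges to $s''$ as a distribution in $\veps$. We do not know whether it converges at almost every
$\veps$.

\emph{Vortices at higher energies.} Theorem \ref{T1} is not restricted to extensive energies. When
$E/N\to\infty$, however, the inverse temperature of the vortex gas should tend to zero, and our bounds
are too coarse to locate its change of sign.

\appendix

\section{Proof of Lemma \ref{CZ}}

In (a) we may assume $\ell=1$. Indeed, $\ell^{d-2}V(\ell x)$ obeys the bounds of (H1) for
$|x|\ge1/4$, uniformly in $\ell\ge1$, and its second derivative is $\ell^dK(\ell x)$. In this case put
$r=1$.

Write $K=\partial_\alpha\partial_{\alpha'}V$ and $\tilde K=\partial_\alpha(\chi\,\partial_{\alpha'}V)$,
where $\chi$ is smooth, vanishes for $|x|\le r/4$, and equals $1$ for $|x|\ge r/2$. Then
$|\tilde K|\le C(1+|x|)^{-d}$ and $|\nabla\tilde K|\le C(1+|x|)^{-d-1}$. By the divergence theorem, the
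integrals of $\tilde K$ over balls centered at $0$ are bounded. Under these three conditions,
convolution with $\tilde K$ is bounded on $L^2$ and of weak type $(1,1)$, with bounds depending only on
the constants \cite[Ch.~5]{Duo01}.

Spread each point uniformly over the ball of radius $r/2$ around it. This changes $\tilde K(y-z)$ by
$O((1+|y-z|)^{-d-1})$.

In (a), the balls around the $y_a$ are disjoint, and so are those around the $z_b$. So the averaged
matrix is bounded by the $L^2$ estimate. The errors, and the diagonal entries, have bounded row and
column sums.

In (b), call the second sum $T_a$. By separation $\sum_aT_a\le CN$, so $T_a\le cT$ for all but $CN/T$
indices. Let $f$ be the density of the spread charges $q_j$, so that $\|f\|_1\le CN$. If $T_a\le cT$
and the first term exceeds $T/2$, then $|\tilde K*f|>T/4$ on the ball around $y_a$. These balls are
disjoint, so by the weak type estimate there are at most $CN/T$ of them. \qed

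\section{The regularized entropy of the vortex gas}

The thermodynamic limit of the regularized vortex entropy is due to Fr\"ohlich and Ruelle
\cite{FrRu82}. We need it for Kirchhoff's Hamiltonian and with strict monotonicity, and we include a
proof of this version. The tools are Onsager's electrostatic inequality \cite{Ons39}, the nearest
neighbor expansion of \cite{GuPa77} (see also \cite{LSZ17}), charge reversal \cite{Gri68,FrRu82}, and
the Gaussian representation \cite{Fro76}.

\begin{proposition}\label{vortex}
In the setting of Theorem \ref{T4}(b), (H5) holds with $I=\R$. The function $s$ is independent of
$\Lambda$, and its slopes are at most $2$.
\end{proposition}

\begin{proof}
Write $H^A$ for Kirchhoff's Hamiltonian in a bounded open set $A$, and
$H^0=-\sum_{i<j}q_iq_j\ln|x_i-x_j|$. Let $Q_n$ be a square of area $n$.

\emph{Step 1: electrostatics.} Let $r_i=\min(1,\dist(x_i,\partial A),\frac12\min_{j\ne i}|x_i-x_j|)$.
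Spread $q_i$ over the circle of radius $r_i$ about $x_i$, and let $u^A$ be the Dirichlet potential of
these charges. By the mean value property,
\begin{equation}\label{onsager}
H^A=\frac1{4\pi}\int|\nabla u^A|^2+\frac12\sum_iq_i^2\ln r_i .
\end{equation}
For neutral systems the same formula holds for $H^0$ and the free potential $u^0$. Since $u^A$ is the
orthogonal projection of $u^0$ onto $H_0^1(A)$, we get $H^0\ge H^A$. This holds for arbitrary real
charges with sum zero, the self-energies being weighted by $q_i^2$. So the kernel $-w$ is positive
semidefinite on such charges.

For $0<\beta<2$, any signs, and $A=\Lambda_N$ or $Q_N$, we claim that
\begin{equation}\label{stab}
\int e^{-\beta H^A}\dd\lambda\le\int\prod_ir_i^{-\beta/2}\,\dd\lambda\le C_\beta^N .
\end{equation}
Draw an arrow from $i$ to $j$ if $r_i=|x_i-x_j|/2$. Almost surely at most one arrow leaves each
particle, and all cycles have length two. For a given graph, integrate from the leaves inward. A
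particle without an outgoing arrow gives a factor $C$. An arrow outside the cycles gives $C/N$, and so
does a cycle, because $\beta<2$. There are at most $3^NN^{l+l'}$ graphs with $l$ cycles and $l'$ other
arrows. Summation gives \eqref{stab}.

\emph{Step 2: the limit for $H^0$.} Let the area $n$ of a bounded set $A$ be an even integer. Place
positive and negative vortices in $A$ by independent Poisson processes of intensity $1/2$. Let
$\Pi_A(E)$ be one half of the probability that there are $n/2$ of each sign and $H^0\le E$. For
disjoint sets,
\begin{equation}\label{super}
\Pi_{A\cup A'}(E+E')\ge\Pi_A(E)\,\Pi_{A'}(E').
\end{equation}
Indeed, reversing all signs in $A'$ preserves the law and the energy in $A'$, and reverses the mutual
energy. Note that $\Pi_A(\ln\operatorname{diam}A)=e^{-2}/2$ if $|A|=2$, and that
$\Pi_{Q_2}(-u)\ge ce^{-2u}$ for $u\ge0$. Define
\[
s(\veps)=\sup_{n\ \mathrm{even}}n^{-1}\ln\Pi_{Q_n}(n\veps).
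\]
This function is finite and nondecreasing. Its supremum is $0$, because $\Pi_{Q_n}(\infty)\ge c/n$.

Fill $\Lambda_N$ with copies of $Q_n$, and cut the remainder, of area $O(\sqrt N)$, into pieces of area
$2$. Then \eqref{super} gives
\begin{equation}\label{fill}
\liminf N^{-1}\ln\Pi_{\Lambda_N}(N\veps')\ge s(\veps)\qquad\text{for }\veps'>\veps .
\end{equation}
Filling the two halves of a large square with different tiles gives
$2s(\veps')\ge s(\veps_1)+s(\veps_2)$ whenever $2\veps'>\veps_1+\veps_2$. Thus the right-continuous
version of $s$ is concave, hence continuous, and so it equals $s$. Using one tile $Q_2$ with energy
$-Nu$ gives $s(\veps-u)\ge s(\veps)-2u$. Finally, place $\Lambda_N$ in $Q_{kN}$, with $k$ a fixed
large integer, and fill the complement. This gives
\[
ks(\veps)\ge\limsup N^{-1}\ln\Pi_{\Lambda_N}(N\veps)+(k-1)s(\veps).
\]
Conditioning on the particle numbers changes probabilities by a factor of order $N$. With
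\eqref{fill} we conclude that
\begin{equation}\label{freelim}
N^{-1}\ln\lambda\{H^0\le N\veps\}\to s(\veps).
\end{equation}
The same holds for squares.

\emph{Step 3: strict monotonicity.} Since $s$ is concave with supremum $0$, it suffices to show that
$s<0$. Cut a large square into copies of $Q_n$. By Step 1, $H^0$ is at least the sum of their Kirchhoff
Hamiltonians, which are independent under the Poisson law. Hence
\[
s(\veps)\le\beta\veps+n^{-1}\ln\Ex\,e^{-\beta H^{Q_n}}.
\]
By \eqref{stab} and scaling, the expectation given $l$ particles is at most $C^l(l/n)^{\beta l/4}$. So
the Poisson expectation is finite for $\beta<2$. The pair terms of $H^{Q_n}$ have mean zero, and the
self-energies give $\Ex H^{Q_n}=\frac14n\ln n+O(n)$. Thus the right side vanishes at $\beta=0$, with
right derivative $\veps-\frac14\ln n+O(1)$. This is negative for large $n$.

\emph{Step 4: the walls do not matter.} Let $H=H^{\Lambda_N}$, fix $0<\beta<2$, and put
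$Z=\int e^{-\beta H}\dd\lambda$ and $Z^0=\int e^{-\beta H^0}\dd\lambda$. We show that
$Z\le e^{o(N)}Z^0$. For bounded complex $f$ on $\Lambda$, define $[f]$ by
\[
[f]^N=\int\prod_{q_j=1}f(x_j/L)\prod_{q_j=-1}\overline{f(x_j/L)}\;e^{-\beta H}\,\dd\lambda .
\]
The right side is nonnegative, and $[\,\cdot\,]$ is a seminorm. To see this, let $\gamma_\eta$ be the
centered Gaussian field whose covariance is $W_N$ averaged over circles of radius $\eta$ in both
variables. Then $[f]$ is the limit, as $\eta\to0$, of the $L^N$ norm of the random variable
\[
\frac{\eta^{-\beta/2}}{N}\int_{\dist(x,\partial\Lambda_N)>\eta}f(x/L)\,e^{i\sqrt\beta\,\gamma_\eta(x)}\,\dd x .
\]
Indeed, its $N$th absolute moment is the above integral with a regularized Hamiltonian, which equals
$H$ once $\eta<\min r_i$. This Hamiltonian satisfies \eqref{onsager} with the radii $\max(r_i,\eta)$,
so \eqref{stab} justifies dominated convergence.

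Clearly $[f]\le[1]\sup|f|$, and $[1]=Z^{1/N}\ge c$ by $H\le H^0$ and \eqref{freelim}. Let
$0<\theta<1/2$. By H\"older's inequality and \eqref{stab} with a slightly larger $\beta$, there is a
compact $K\subset\Lambda$, independent of $N$, with $[1_{\Lambda\setminus K}]\le\theta[1]$.

By Step 1 there is a continuous centered Gaussian field $\gamma$ on $\Lambda$, independent of $N$, such
that $\sum q_j\gamma(z_j)$ has variance $-\sum_{i,j}q_iq_jw(z_i,z_j)$ whenever $\sum q_j=0$. Then
\[
e^{-\beta(H^0-H)}=\Ex\exp\Bigl(i\sqrt\beta\sum_jq_j\gamma(x_j/L)\Bigr).
\]
The event $\sup_K|\sqrt\beta\,\gamma|\le\theta$ has a probability $c_\theta>0$. By the triangle
inequality,
\[
Z^0\ge\Ex\,\bigl[1_Ke^{i\sqrt\beta\,\gamma}\bigr]^N\ge c_\theta(1-2\theta)^NZ .
\]
As $\theta$ is arbitrary, $Z\le e^{o(N)}Z^0$.

\emph{Step 5: conclusion.} Put $p(\beta)=\sup_\veps(s(\veps)-\beta\veps)$. By \eqref{freelim} and
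Laplace's method, $\limsup N^{-1}\ln Z^0\le p(\beta)$. Here very negative energies are controlled by
\eqref{stab} with a larger $\beta$. By Step 4 and Chebyshev's inequality,
\[
\limsup N^{-1}\ln\lambda\{H\le N\veps\}\le\inf_{0<\beta<2}\bigl(p(\beta)+\beta\veps\bigr)=s(\veps),
\]
because $s$ is concave with slopes in $[0,2]$. The matching lower bound follows from $H\le H^0$ and
\eqref{freelim}.
\end{proof}

\end{document}
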